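\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\MAX}{\operatorname{MAX}}

\begin{document}

\title[Lack of Hahn--Banach extensions]{Lack of Hahn--Banach extensions for cubic polynomials and $B(H)$-valued operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space such that every continuous cubic polynomial, or every bounded $B(\ell_2)$-valued operator, defined on a subspace of $X$ extends to $X$. We prove that $X$ is a weak Hilbert space of type $2$ in which every unconditional basic sequence spans a copy of $\ell_2$. Consequently, a Banach lattice or a space of cotype $2$ has either extension property if and only if it is isomorphic to a Hilbert space. The same conclusions hold if all subspaces of the operator space $\MAX(X)$ are maximal. The proof rests on a model of finite martingales in iterated free products.
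\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Throughout, $X$ is an infinite-dimensional Banach space over $\K=\mathbb R$ or $\mathbb C$. Subspaces are closed and operators are bounded. Our general references are \cite{DJT,P89} for Banach spaces and \cite{P03} for operator spaces. We consider three properties of $X$.
\begin{enumerate}
\item[(P)] Every continuous $3$-homogeneous scalar polynomial on a subspace of $X$ extends to such a polynomial on $X$.
\item[(O)] Every operator from a subspace of $X$ into $B(\ell_2)$ extends to an operator from $X$ into $B(\ell_2)$.
\item[(M)] ($\K=\mathbb C$) Every subspace of the maximal operator space $\MAX(X)$ is completely isomorphic to a maximal operator space.
\end{enumerate}
Note that (P) holds if bounded trilinear forms extend from all subspaces of $X$. A space isomorphic to a Hilbert space has all three properties, since its subspaces are complemented. The work on extension of polynomials in \cite{FP,CDGPS} and on hereditarily maximal operator spaces in \cite{VB} leaves the converse open.

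\begin{quest}\label{quest}
Must a Banach space with one of the properties {\rm (P)}, {\rm (O)}, {\rm (M)} be isomorphic to a Hilbert space?
\end{quest}

Degree $3$ is the lowest degree in which the answer can be positive: by Maurey's theorem \cite{Ma}, quadratic polynomials extend from all subspaces of any space of type $2$.

We say that $X$ has \emph{local unconditional structure} if, for some $\lambda$, every finite-dimensional subspace of $X$ lies in a finite-dimensional subspace with a $\lambda$-unconditional basis. Every Banach lattice has this property, see \cite[Chapter 17]{DJT}.

\begin{thm}\label{main cor}
Suppose that $X$ has one of the properties {\rm (P)}, {\rm (O)}, {\rm (M)}. Then $X$ is isomorphic to a Hilbert space in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $X$ has local unconditional structure (for instance, $X$ is a Banach lattice);
\item $X$ has cotype $2$;
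\item $X^*$ also has one of the three properties.
\end{enumerate}
\end{thm}

For example, each of the following spaces has a subspace carrying a non-extendable cubic polynomial: $\ell_p$ and $L_p$ for $p\neq2$, the $2$-convexified Tsirelson space, and its dual. We do not answer Question~\ref{quest} for arbitrary $X$. What we can prove in that generality is Theorem~\ref{main thm} below.

\subsection{Background and motivation}
Lindenstrauss and Tzafriri \cite{LT} proved that $X$ is isomorphic to a Hilbert space if operators with \emph{arbitrary} range extend from all subspaces of $X$. When the range is prescribed, the answer depends on it. Operators into $\ell_\infty$ always extend, and operators into spaces of cotype $2$ extend when $X$ has type $2$ \cite{Ma}. Conversely, Milman and Pisier \cite{MP} showed that extension of $\ell_2$-valued operators forces weak type $2$. Casazza and Nielsen \cite{CN} obtained type $2$ from extension into all spaces of cotype $2$, provided that $X$ has the Gaussian average property.

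For polynomials, Fern\'andez-Unzueta and Prieto \cite{FP} proved that extensions from all subspaces, if they exist, can be chosen with a uniform bound. They also showed that only spaces isomorphic to Hilbert spaces admit \emph{linear} extension operators from all subspaces. Without linearity, Castillo et al.\ \cite{CDGPS} deduced weak type $2$, and type $2-\varepsilon$ for all $\varepsilon>0$, from the extension of bilinear forms.

Subspaces of maximal operator spaces were studied by Oikhberg \cite{Oi}, and many non-maximal subspaces of $\MAX(L_1)$ are given in \cite{Wa}. Vinod Kumar and Balasubramani \cite{VB} call an operator space hereditarily maximal if all its subspaces are maximal, and observe that maximal Hilbertian spaces are of this kind. Property (M) is the isomorphic form of their notion.

The next theorem needs no structural assumption on $X$.

\begin{thm}\label{main thm}
Suppose that $X$ has one of the properties {\rm (P)}, {\rm (O)}, {\rm (M)}. Then
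\begin{enumerate}[{\rm (i)}]
\item $X$ has type $2$;
\item $X$ has weak cotype $2$, and so is a weak Hilbert space;
\item there is a constant $C_X$ such that every normalised $\lambda$-unconditional basic sequence in $X$, finite or infinite, is $C_X\lambda^3$-equivalent to an orthonormal sequence.
\end{enumerate}
\end{thm}

As in \cite{LT}, we apply the extension property to the graph of an operator with Euclidean range. This requires operators into $B(\ell_2)$ that are controlled by the maximum of a supremum norm and a Hilbert norm. The commutative prototypes are Rosenthal's spaces \cite{Ro} and the embedding of $(L_p\cap L_2)(0,\infty)$ into $L_p(0,1)$, $2<p<\infty$, from \cite[Section 8]{JMST}. Spaces of this kind serve in \cite{CN} as obstructions to $\ell_p$-valued extension, and Section~\ref{s:cotype} is close in spirit to that part of \cite{CN}. At $p=\infty$, independence has to be replaced by freeness, see \cite{HP,Vo,JPX,SZ}.

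One sum of free copies supplies the lower estimates in (ii) and (iii). To reach type $2$, rather than weak type $2$, we must treat arbitrarily many scales at once. The new ingredient is Theorem~\ref{model thm}, in which free copies are taken at every step of a martingale and the constants do not depend on the number of steps.

\section{Some properties of matrix-valued extensions}\label{s:pre}

Here we reduce the three properties to a single local one and put it in the form needed later. We write $M_n=B(\ell_2^n)$, with scalars $\K$.

\begin{defi}
Let $K\geq1$. We say that $X$ has property $(E_K)$ if, for every finite-dimensional $G\subset X$ and every $n$, each operator $u:G\to M_n$ has an extension $\tilde u:X\to M_n$ with $\|\tilde u\|\leq K\|u\|$.
\end{defi}

We use two classical facts. If $E\subset X$ is finite-dimensional and $\varepsilon>0$, then there is a finite-codimensional $Y\subset X$ such that
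\begin{equation}\label{mazur}
\|x\|\leq(1+\varepsilon)\|x+y\|,\qquad x\in E,\ y\in Y.
\end{equation}
By Dvoretzky's theorem, every such $Y$ contains $2$-isomorphic copies of $\ell_2^n$ for all $n$.

The following proposition is proved by the usual gliding hump argument, cf.\ \cite{DDS,FP,CDGPS}.

\begin{prop}\label{uniform prop}
Each of {\rm (P)}, {\rm (O)}, {\rm (M)} implies $(E_K)$ for some $K$.
\end{prop}
\begin{proof}
Under (M), every operator from a subspace of $\MAX(X)$ into $B(\ell_2)$ is completely bounded, so it extends by the Arveson--Wittstock theorem. Thus (M) implies (O). We assume that $(E_K)$ fails for all $K$ and show that (O) and (P) fail.

First, the failure persists for subspaces $G$ of any $Y\subset X$ of finite codimension $r$. Indeed, suppose that matrix-valued operators on finite-dimensional subspaces of $Y$ extend to $X$ with constant $K$. Given a finite-dimensional $G\subset X$ and a contraction $u:G\to M_n$, extend $u|_{G\cap Y}$ to $v:X\to M_n$ with $\|v\|\le K$. The operator $u-v|_G$ has rank at most $r$. Using an Auerbach basis of its range and the Hahn--Banach theorem, we extend it to $X$ with norm at most $r(1+K)$. Hence $X$ has $(E_{K+r(1+K)})$, a contradiction.

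By \eqref{mazur}, we can now choose finite-dimensional subspaces
$$G_1,H_1,H_1',G_2,H_2,H_2',\dots$$
that form a Schauder decomposition of their closed span $Z$, with the following properties. There is a contraction $u_k:G_k\to M_{n_k}$ with no extension to $X$ of norm at most $4^k$. There are isomorphisms $T_k:H_k\to\ell_2^{n_k}$ and $T_k':H_k'\to\ell_2^{n_k}$ of norm at most $1$ whose inverses have norm at most $2$. For $z=\sum_k(g_k+h_k+h_k')\in Z$, put
$$U(z)=\bigoplus_k2^{-k}u_k(g_k),\qquad
P(z)=\sum_k2^{-k}\langle u_k(g_k)T_kh_k,T_k'h_k'\rangle,$$
where the pairing is bilinear. The coordinate projections are uniformly bounded, so $U:Z\to B(\ell_2)$ is an operator and $P$ is a continuous cubic polynomial.

An extension $\tilde U$ of $U$ would give, by compression, an extension of $u_k$ of norm at most $2^k\|\tilde U\|$. This is impossible for large $k$.

Suppose that $P$ extends, and let $A$ be the symmetric trilinear form of the extension. Comparing the coefficients of $\alpha\beta\gamma$ in $P(\alpha g+\beta h+\gamma h')$ gives
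$$6A(g,h,h')=2^{-k}\langle u_k(g)T_kh,T_k'h'\rangle,\qquad g\in G_k,\ h\in H_k,\ h'\in H_k'.$$
Hence $x\mapsto6\cdot2^kA(x,T_k^{-1}\,\cdot\,,(T_k')^{-1}\,\cdot\,)$ defines an extension of $u_k$ of norm at most $24\cdot2^k\|A\|$. This is again impossible for large $k$.
\end{proof}

By a \emph{tracial algebra} $(\cM,\tau)$ we mean a complex von Neumann algebra with a faithful normal tracial state. We write $\|z\|$ for the operator norm and $\|z\|_2=\tau(z^*z)^{1/2}$. We call $(\cM,\tau)$ \emph{embeddable} if it has separable predual and admits a trace-preserving unital embedding into a tracial ultraproduct of complex matrix algebras.

\begin{fact}\label{embeddable fact}
The class of embeddable algebras is closed under finite direct sums, with any strictly positive weights of sum $1$, and under finite tracial free products.
\end{fact}
The first assertion is elementary. The second follows from Voiculescu's asymptotic freeness theorem \cite{Vo}, see also \cite[Corollary 4.5]{BDJ}.

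A seminorm is \emph{Hilbertian} if it has the form $x\mapsto\|Tx\|$ for a linear map $T$ into a Hilbert space.

\begin{lem}\label{splitting lemma}
Let $X$ have $(E_K)$, let $E\subset X$ be finite-dimensional, and let $|\cdot|$ be a Hilbertian seminorm on $E$. Suppose that $\cM$ is embeddable and that a $\K$-linear map $u:E\to\cM$ satisfies $\|u(x)\|\leq\max\{\|x\|,|x|\}$. Then $u=u_1+u_2$, where $u_1,u_2:E\to\cM$ are $\K$-linear and
$$\|u_1(x)\|\leq8K\|x\|,\qquad\|u_2(x)\|\leq8K|x|,\qquad x\in E.$$
\end{lem}
\begin{proof}
Take $Y$ as in \eqref{mazur} with $\varepsilon=1$. Then $\|x\|,\|y\|\leq3\|x+y\|$ for $x\in E$ and $y\in Y$. Dvoretzky's theorem provides a linear map $R:E\to Y$ with $|x|\leq\|Rx\|\leq2|x|$. On $G=\{x+Rx:x\in E\}$, define $w(x+Rx)=u(x)$. Then $\|w\|\leq3$.

We have $\cM\subset\mathcal A/\mathcal J$, where $\mathcal A$ is an $\ell_\infty$-sum of complex matrix algebras and $\mathcal J$ is the ideal defining the tracial ultraproduct. Let $w_0:G\to\mathcal A$ be a linear lifting of $w$, and let $(e_\alpha)$ be an approximate unit of $\mathcal J$. For each $g\in G$ we have $\|w_0(g)(1-e_\alpha)\|\to\|w(g)\|$. By equicontinuity, the convergence is uniform on the compact unit ball of $G$. So $w$ has a lifting of norm at most $4$.

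Extend each coordinate of this lifting to $X$ by $(E_K)$. When $\K=\mathbb R$, we use here that the complex $n\times n$ matrices are contractively complemented in the real $2n\times2n$ matrices. Compose the result with the quotient map and with the trace-preserving conditional expectation onto $\cM$. This gives an extension $\tilde w:X\to\cM$ of $w$ with $\|\tilde w\|\leq4K$. Put $u_1=\tilde w|_E$ and $u_2=\tilde wR$.
\end{proof}

\section{A free model for finite martingales}\label{s:model}

Let $(\Omega,\mathbb P)$ be a finite probability space in which all points have positive mass, with a filtration
$$\{\emptyset,\Omega\}=\cF_0\subset\cF_1\subset\dots\subset\cF_L=2^\Omega.$$
The inclusions need not be strict. Write $\E_l$ for the conditional expectation onto $\cF_l$, and put $d_l=\E_l-\E_{l-1}$. Fix positive integers $k_1,\dots,k_L$, and set $N_0=1$ and $N_l=k_1\cdots k_l$. For $\varphi:\Omega\to\mathbb C$, define
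$$[\varphi]=\Big(\sum_{l=1}^LN_l\,\E|d_l\varphi|^2\Big)^{1/2},\qquad
[\varphi]_*=\Big(\sum_{l=1}^LN_l\,\big\|\E_{l-1}|d_l\varphi|^2\big\|_\infty\Big)^{1/2}.$$
The seminorm $[\,\cdot\,]$ is Hilbertian, and $[\varphi]\leq[\varphi]_*$. This section is devoted to the following theorem.

\begin{thm}\label{model thm}
There are an embeddable algebra $(\cM,\tau)$ and linear maps $J:\ell_\infty(\Omega)\to\cM$ and $\Phi:\cM\to\ell_\infty(\Omega)$ such that, for all $\varphi\in\ell_\infty(\Omega)$ and $z\in\cM$,
\begin{enumerate}[{\rm (a)}]
\item $\Phi J\varphi=\varphi$, $\ \tau(J\varphi)=\E\varphi$ and $\E\Phi z=\tau(z)$;
\item $\|J\varphi-\E\varphi\|_2=[\varphi]$ and
$$\|J\varphi\|\leq\|\varphi\|_\infty+2[\varphi]_*\sum_{m=0}^{L-1}N_m^{-1/2};$$
\item $\|\Phi z\|_\infty\leq\|z\|$ and $[\Phi z]\leq\|z-\tau(z)\|_2$.
\end{enumerate}
\end{thm}

We need Voiculescu's inequality \cite{Vo} (see also \cite{JPX}) with an added scalar. It can be iterated because the maximum has coefficient exactly $1$. We include the standard proof.

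\begin{lem}\label{voiculescu lemma}
Let $(\cM,\tau)$ be the free product of tracial algebras $\cM_1,\dots,\cM_k$. If $z_j\in\cM_j$, $\tau(z_j)=0$ and $c\in\mathbb C$, then
$$\Big\|c+\sum_{j=1}^kz_j\Big\|\leq\max_j\|c+z_j\|+2\Big(\sum_{j=1}^k\|z_j\|_2^2\Big)^{1/2}.$$
\end{lem}
\begin{proof}
Let $\cM$ act on $L_2(\cM)$ by left multiplication. Let $p_j$ be the projection onto the closed span of the reduced words whose first letter is a centred element of $\cM_j$. These projections are mutually orthogonal. By freeness,
$$z_j(1-p_j)=p_jz_j(1-p_j),\qquad\|z_j(1-p_j)\|=\|z_j\|_2,$$
and the same holds for $z_j^*$. Therefore
\begin{align*}
c+\sum_jz_j={}&\Big(c\Big(1-\sum_jp_j\Big)+\sum_jp_j(c+z_j)p_j\Big)\\
&+\sum_jp_jz_j(1-p_j)+\Big(\sum_jp_jz_j^*(1-p_j)\Big)^*.
\end{align*}
The first term is block diagonal. Since $|c|=|\tau(c+z_1)|$, its norm is at most $\max_j\|c+z_j\|$. In each of the other two sums the summands have orthogonal ranges, so each sum has norm at most $(\sum_j\|z_j\|_2^2)^{1/2}$.
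\end{proof}

\begin{proof}[Proof of Theorem \ref{model thm}]
We use induction on $L$. If $L=0$, then $\Omega$ is a point and we take $\cM=\mathbb C$.

Let $L\geq1$ and $k=k_1$. Equip each atom $b$ of $\cF_1$ with the conditional probability, the restrictions of $\cF_1,\dots,\cF_L$, and the integers $k_2,\dots,k_L$. Denote the resulting expectation and seminorms by $\E^b$, $[\,\cdot\,]_b$ and $[\,\cdot\,]_{*,b}$. The definitions give
\begin{equation}\label{recursion}
[\varphi]^2=k\sum_b\mathbb P(b)\big(|\E^b\varphi-\E\varphi|^2+[\varphi]_b^2\big),
\qquad[\varphi]_{*,b}\leq k^{-1/2}[\varphi]_*.
\end{equation}

Let $(\cM_b,\tau_b)$, $J_b$ and $\Phi_b$ be given by the induction hypothesis. Put $\cN=\bigoplus_b\cM_b$, with the trace $\sum_b\mathbb P(b)\tau_b$. Let $\cM$ be the free product of $k$ copies of $\cN$. It is embeddable by Fact~\ref{embeddable fact}. Let $\iota_j:\cN\to\cM$ be the $j$-th embedding, and let $\mathcal E_j:\cM\to\cN$ be the conditional expectation onto $\iota_j(\cN)$ followed by $\iota_j^{-1}$. For $\varphi\in\ell_\infty(\Omega)$ and $z\in\cM$, set
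$$v=\bigoplus_bJ_b(\varphi|_b),\qquad w=\bigoplus_bw_b=\frac1k\sum_{j=1}^k\mathcal E_jz,$$
and define
$$J\varphi=\E\varphi+\sum_{j=1}^k\iota_j(v-\E\varphi),\qquad(\Phi z)|_b=\Phi_bw_b.$$

(a) The element $v$ has trace $\E\varphi$, and $w$ has trace $\tau(z)$. This gives the two trace identities. If $i\neq j$, then $\mathcal E_j\iota_i$ vanishes on centred elements. Hence $\mathcal E_jJ\varphi=v$ for all $j$, and $(\Phi J\varphi)|_b=\Phi_bJ_b(\varphi|_b)=\varphi|_b$.

(b) Centred elements of different free factors are orthogonal. By the induction hypothesis and \eqref{recursion},
$$\|J\varphi-\E\varphi\|_2^2=k\|v-\E\varphi\|_2^2=[\varphi]^2.$$
Lemma~\ref{voiculescu lemma} with $c=\E\varphi$ now yields
\begin{align*}
\|J\varphi\|&\leq\max_b\|J_b(\varphi|_b)\|+2[\varphi]\\
&\leq\|\varphi\|_\infty+2k^{-1/2}[\varphi]_*\sum_{m=1}^{L-1}(N_m/k)^{-1/2}+2[\varphi]_*,
\end{align*}
which is the required bound.

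(c) We have $\|\Phi z\|_\infty\leq\|w\|\leq\|z\|$. The maps $z\mapsto\iota_j\mathcal E_jz-\tau(z)$ are projections onto mutually orthogonal subspaces of $L_2(\cM)$. Thus
$$k\|w-\tau(z)\|_2^2\leq\sum_{j=1}^k\|\mathcal E_jz-\tau(z)\|_2^2\leq\|z-\tau(z)\|_2^2.$$
Finally, \eqref{recursion} and the induction hypothesis give
$$[\Phi z]^2\leq k\sum_b\mathbb P(b)\big(|\tau_b(w_b)-\tau(z)|^2+\|w_b-\tau_b(w_b)\|_2^2\big)=k\|w-\tau(z)\|_2^2.\qedhere$$
\end{proof}

The extension property is used in the rest of the paper only through the next lemma. For $\xi:\Omega\to E^*$ and $x\in E$, we write $\xi(x)$ for the function $\omega\mapsto\xi_\omega(x)$.

\begin{lem}\label{key lemma}
Let $X$ have $(E_K)$, and put $\kappa=56K$. Assume that $k_l\geq4$ for $2\le l\le L$. Let $E\subset X$ be finite-dimensional, let $\xi$ map $\Omega$ into the unit ball of $E^*$, and let $|\cdot|$ be a Hilbertian seminorm on $E$ with $[\xi(x)]_*\leq|x|$ for all $x\in E$. Then there is a linear map $V:E\to\K^\Omega$ such that
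$$\|\xi(x)-Vx\|_\infty\leq\kappa|x|,\qquad[Vx]\leq\kappa\|x\|,\qquad x\in E.$$
\end{lem}
\begin{proof}
We have $\sum_mN_m^{-1/2}\leq3$. By Theorem~\ref{model thm}(b), the map $u(x)=J(\xi(x))$ satisfies
$$\|u(x)\|\leq\|x\|+6|x|\leq7\max\{\|x\|,|x|\}.$$
Lemma~\ref{splitting lemma} gives $u=u_1+u_2$ with $\|u_1(x)\|\leq\kappa\|x\|$ and $\|u_2(x)\|\leq\kappa|x|$. Put $V=\Phi u_1$. Then $\xi(x)-Vx=\Phi u_2(x)$, and both estimates follow from Theorem~\ref{model thm}(c). If $\K=\mathbb R$, replace $Vx$ by its real part.
\end{proof}

\section{Proof of Theorem \ref{main thm}: type $2$}\label{s:type}

In this section and the next, $X$ has $(E_K)$ and $\kappa=56K$. By Proposition~\ref{uniform prop}, this covers the hypotheses of Theorem~\ref{main thm}. We denote by $(g_i)$ independent standard $\K$-valued Gaussian variables, with $\E|g_i|^2=1$, and by $(\varepsilon_i)$ independent random signs.

\begin{prop}\label{dual cotype prop}
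If $E\subset X$ is finite-dimensional and $x_1^*,\dots,x_n^*\in E^*$, then
$$\Big(\sum_i\|x_i^*\|^2\Big)^{1/2}\leq432\,\kappa^2\Big(\E\Big\|\sum_ig_ix_i^*\Big\|^2\Big)^{1/2}.$$
\end{prop}
\begin{proof}
Normalise so that $(\E\|\sum_ig_ix_i^*\|^2)^{1/2}=1/12$, and let $D$ be the left-hand side. We must show that $D\leq36\kappa^2$.

\emph{Step 1: diagonalisation.} Choose $x_i\in E$ with $\sum_i\|x_i\|^2=1$ and $\sum_ix_i^*(x_i)=D$. Let $s_1,\dots,s_n$ be the singular values of $A=(x_i^*(x_j))_{i,j}$. Take unitary matrices $U,W$ (orthogonal if $\K=\mathbb R$) with $UAW=\operatorname{diag}(s_i)$, and put
$$y_i^*=\sum_kU_{ik}x_k^*,\qquad y_j=\sum_kW_{kj}x_k.$$
Then
$$y_i^*(y_j)=s_i\delta_{ij},\qquad s:=\sum_is_i\geq|\operatorname{Tr}A|=D.$$
Since $W$ is unitary, every Hilbertian seminorm $q$ on $E$ satisfies
\begin{equation}\label{rotation}
\sum_jq(y_j)^2=\sum_jq(x_j)^2.
\end{equation}
Since $U$ is unitary, $\sum_ig_iy_i^*$ has the same distribution as $\sum_ig_ix_i^*$. In particular, $\|y_i^*\|\leq1/12$. Also $\|y_i\|\leq1$ by the Cauchy--Schwarz inequality, so $s_i\leq1$.

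\emph{Step 2: a bounded martingale.} Partition $I=\{i:s_i>0\}$ into the possibly empty sets
$$I_l=\{i:4^{-l}<s_i\leq4^{1-l}\},\qquad1\leq l\leq L.$$
Let $\Omega=\{-1,1\}^I$, with the uniform measure and coordinates $\varepsilon_i$. Let $\cF_l$ be generated by the $\varepsilon_i$ with $i\in I_1\cup\dots\cup I_l$. Take $k_1=1$ and $k_l=4$ for $l\geq2$. Then $N_l=4^{l-1}$, and
\begin{equation}\label{scales}
\tfrac14<N_ls_i\leq1,\qquad i\in I_l.
\end{equation}

Put $\eta_l=\sum_{i\in I_l}\varepsilon_iy_i^*$ and $S_l=\eta_1+\dots+\eta_l$, with $S_0=0$. Define
$$B_l=\big\{\|S_{m-1}+\eta_m\|\leq1\text{ and }\|S_{m-1}-\eta_m\|\leq1\text{ for all }m\leq l\big\},\qquad
\xi=\sum_{l=1}^L\chi_{B_l}\eta_l.$$
The events $B_l$ decrease. At each point, $\xi$ equals $S_m$ for the last $m$ such that $B_m$ occurs, or $0$ if there is no such $m$. Hence $\|\xi\|\leq1$ everywhere.

The event $B_l$ belongs to $\cF_l$ and is invariant under changing all the signs in $I_l$ simultaneously. Therefore $\E_{l-1}(\chi_{B_l}\eta_l)=0$, and $d_l\xi=\chi_{B_l}\eta_l$. It follows that
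$$[\xi(x)]_*\leq|x|:=\Big(\sum_lN_l\sum_{i\in I_l}|y_i^*(x)|^2\Big)^{1/2},\qquad x\in E.$$

We claim that $\mathbb P(B_L)\geq1/2$. Condition $\sum_ig_iy_i^*$ on the signs of $\operatorname{Re}g_i$, $i\in I$. Since $\E|\operatorname{Re}g_i|\geq\pi^{-1/2}$, this gives $\E\|S_L\|\leq\sqrt\pi/12<1/6$. By Doob's inequality, $\max_l\|S_l\|\leq1/3$ with probability at least $1/2$. On this event $B_L$ occurs, because $S_{m-1}-\eta_m=2S_{m-1}-S_m$.

\emph{Step 3: the estimate.} Let $V$ be given by Lemma~\ref{key lemma}, and put $f_\omega=\sum_{i\in I}\varepsilon_i(\omega)y_i$. Then $\xi_\omega(f_\omega)=\sum_l\chi_{B_l}(\omega)\sum_{i\in I_l}s_i$, and this function has mean at least $s/2$. By \eqref{scales},
$$|f_\omega|^2=\sum_l\sum_{i\in I_l}N_ls_i^2\leq s.$$
Thus $|\xi_\omega(f_\omega)-(Vf_\omega)(\omega)|\leq\kappa\sqrt s$ for every $\omega$. Taking expectations,
\begin{equation}\label{test}
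\frac s2\leq\kappa\sqrt s+\sum_{i\in I}|\E(\varepsilon_iVy_i)|.
\end{equation}
For $i\in I_l$ we have $d_l\varepsilon_i=\varepsilon_i$. Using \eqref{scales} again,
$$|\E(\varepsilon_iVy_i)|=|\E(\varepsilon_i\,d_lVy_i)|\leq N_l^{-1/2}[Vy_i]\leq2\sqrt{s_i}\,[Vy_i].$$
Apply the Cauchy--Schwarz inequality and \eqref{rotation} with $q(x)=[Vx]$. The sum in \eqref{test} is then at most
$$2\sqrt s\Big(\sum_j[Vx_j]^2\Big)^{1/2}\leq2\kappa\sqrt s.$$
Hence $s/2\leq3\kappa\sqrt s$, and $D\leq s\leq36\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}{\rm (i)}]
For the unit vectors of $\ell_\infty^n$, the left-hand side in Proposition~\ref{dual cotype prop} is $\sqrt n$, while the Gaussian average is of order $\sqrt{\log n}$. So $X$ does not contain the spaces $\ell_1^n$ uniformly. By Pisier's theorem \cite{P82}, $X$ is $K$-convex. Consequently (see \cite[Chapter 2]{P89}), there is a constant $c$ such that, for every finite-dimensional $E\subset X$ and all $x_1,\dots,x_n\in E$,
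$$\Big(\E\Big\|\sum_ig_ix_i\Big\|^2\Big)^{1/2}\leq c\,\sup\Big\{\Big|\sum_ix_i^*(x_i)\Big|:\ x_i^*\in E^*,\ \E\Big\|\sum_ig_ix_i^*\Big\|^2\leq1\Big\}.$$
By Proposition~\ref{dual cotype prop}, the right-hand side is at most $432\,c\,\kappa^2(\sum_i\|x_i\|^2)^{1/2}$. Gaussian averages dominate Rademacher averages up to an absolute constant, so $X$ has type $2$.
\end{proof}

\section{Proof of Theorem \ref{main thm}: lower estimates}\label{s:cotype}

The remaining assertions need only the case $L=1$ of Lemma~\ref{key lemma}.

\begin{lem}\label{one step lemma}
Let $E\subset X$ be finite-dimensional, let $y_1^*,\dots,y_n^*\in E^*$ have norm at most $\lambda$, and let $0<\delta\leq1$. There are $z_1^*,\dots,z_n^*\in E^*$ such that, for all $x\in E$,
$$\max_j|y_j^*(x)-z_j^*(x)|\leq\delta\Big(\sum_l|y_l^*(x)|^2\Big)^{1/2},\qquad
\Big(\sum_j|z_j^*(x)|^2\Big)^{1/2}\leq\frac{\lambda\kappa^2}{\delta}\|x\|.$$
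\end{lem}
\begin{proof}
By homogeneity, we may assume that $\lambda=1$. Put $t=(\delta/\kappa)^2<1$. Let $\Omega$ consist of the points $(j,\sigma)$, where $1\leq j\leq n$ and $\sigma=\pm1$, each of mass $t/(2n)$, and of one more point of mass $1-t$. Let $\xi=\sigma y_j^*$ at $(j,\sigma)$ and $\xi=0$ at the extra point. Take $L=1$ and $k_1=n$. Then
$$|x|:=[\xi(x)]_*=\Big(t\sum_l|y_l^*(x)|^2\Big)^{1/2}$$
is a Hilbertian seminorm. With $V$ from Lemma~\ref{key lemma}, set
$$z_j^*(x)=\tfrac12\big((Vx)(j,1)-(Vx)(j,-1)\big).$$
The first estimate follows since $\kappa\sqrt t=\delta$. For the second, use the inequality $|a-m|^2+|b-m|^2\geq\frac12|a-b|^2$ with $m=\E Vx$. It gives
$$t\sum_j|z_j^*(x)|^2\leq n\,\E|Vx-\E Vx|^2=[Vx]^2\leq\kappa^2\|x\|^2.\qedhere$$
\end{proof}

For $v:\ell_2^n\to X$, put
$$\ell(v)=\Big(\E\Big\|\sum_ig_ive_i\Big\|^2\Big)^{1/2},\qquad
a_k(v)=\min\{\|v|_H\|:\operatorname{codim}H<k\}.$$
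The space $X$ has weak cotype $2$ if there is a constant $C$ with $\sqrt k\,a_k(v)\leq C\ell(v)$ for all $n$, $k$ and $v$. A space of type $2$ and weak cotype $2$ is a weak Hilbert space. See \cite[Chapters 10--12]{P89}.

\begin{proof}[Proof of Theorem \ref{main thm}{\rm (ii)}]
Given $v:\ell_2^n\to X$, choose $k\le n$ that maximises $\sqrt k\,a_k(v)$. Put $a=a_k(v)$, $m=\lfloor k/2\rfloor$ and $r=k-m\geq k/2$. By maximality, $a_{m+1}(v)\leq\sqrt2\,a$. So there is $H\subset\ell_2^n$ of codimension at most $m$ with $\|v|_H\|\leq\sqrt2\,a$.

Choose successively orthonormal vectors $h_1,\dots,h_r\in H$ with $\|vh_j\|\geq a$. This is possible because, at each step, the available subspace has codimension at most $m+r-1<k$. Let $y_j=vh_j$, let $E$ be the span of these vectors, and let $y_j^*$ in the unit ball of $E^*$ satisfy $y_j^*(y_j)=\|y_j\|$. By Bessel's inequality,
$$\sum_{j,l}|y_l^*(y_j)|^2\leq r\|v|_H\|^2\leq2ra^2.$$

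Take $z_j^*$ from Lemma~\ref{one step lemma} with $\lambda=1$ and $\delta=1/3$. The triangle inequality in $\ell_2^r$ gives
$$\Big(\sum_j|z_j^*(y_j)|^2\Big)^{1/2}\geq a\sqrt r-\tfrac13a\sqrt{2r}\geq\tfrac12a\sqrt r.$$
On the other hand,
$$\sum_j|z_j^*(y_j)|^2\leq\E\sum_l\Big|z_l^*\Big(\sum_jg_jy_j\Big)\Big|^2\leq9\kappa^4\ell(v)^2.$$
Hence $\sqrt k\,a\leq6\sqrt2\,\kappa^2\ell(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}{\rm (iii)}]
Let $y_1,\dots,y_n$ be normalised and $\lambda$-unconditional, with span $E$. The biorthogonal functionals $y_j^*\in E^*$ have norm at most $\lambda$. Lemma~\ref{one step lemma} with $\delta=1/2$ gives functionals $z_j^*$ with $|z_j^*(y_j)|\geq1/2$. For all scalars $\alpha_j$,
$$\frac14\sum_j|\alpha_j|^2\leq\E\sum_l\Big|z_l^*\Big(\sum_j\varepsilon_j\alpha_jy_j\Big)\Big|^2\leq4\lambda^4\kappa^4\Big\|\sum_j\alpha_jy_j\Big\|^2.$$
By (i), the type $2$ constant $T_2(X)$ is finite, and
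$$\Big\|\sum_j\alpha_jy_j\Big\|\leq\lambda\,T_2(X)\Big(\sum_j|\alpha_j|^2\Big)^{1/2}.$$
Thus we may take $C_X=4\kappa^2T_2(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main cor}]
By Kwapie\'n's theorem \cite{Kw}, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. In view of Theorem~\ref{main thm}(i), it suffices to check that $X$ has cotype $2$. In case (a), Theorem~\ref{main thm}(iii) shows that the finite-dimensional subspaces of $X$ are uniformly isomorphic to Euclidean spaces. In case (b), there is nothing to check. In case (c), $X^*$ has type $2$ by Theorem~\ref{main thm}(i), so $X$ has cotype $2$.
\end{proof}

\begin{rem}
Question~\ref{quest} remains open for general $X$. The missing step is to improve weak cotype $2$ to cotype $2$. By Theorem~\ref{main thm}, a counterexample would be a weak Hilbert space of type $2$, not isomorphic to a Hilbert space, in which every subspace with local unconditional structure is isomorphic to a Hilbert space.
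\end{rem}

\end{document}
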